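# Axioms for Separation in Causal Graphs with Cycles, Latent Variables and Selection Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraint-based causal discovery assumes that the conditional independences in the data are exactly the separations of some graph. For undirected graphs, the independence models with this property have been described by a short list of axioms since 1985. We solve the corresponding problem for directed graphs, which goes back to Geiger and Pearl. Three axioms, phrased in terms of conditional independence alone, characterize the models of $\sigma$-Maximal Ancestral Graphs, that is, of directed graphs with cycles, latent variables and selection bias under $\sigma$-separation. Variants characterize the models without selection bias and the models of Directed Acyclic Graphs (DAGs). The axioms use existential quantifiers, and we prove that this is unavoidable: the Horn and disjunctive rules valid for DAGs have no finite basis. Every non-representable model on $n$ variables is refuted by $O(n^2)$ of its own statements. For $d$-separation in cyclic graphs both positive results fail. There is no finite axiomatization, even with arbitrary quantifiers over sets, and a refutation may need $2^{\Omega(\sqrt{n/\log n})}$ statements.

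## 1 Introduction

Maximal Ancestral Graphs (MAGs) describe the independences that remain when variables of a DAG are hidden or selected on (Richardson and Spirtes, 2002). Yao and Mooij (2025) extended them to $\sigma$-MAGs, which do the same for $\sigma$-separation, the criterion appropriate to nonlinear feedback (Forré and Mooij, 2017; Bongers et al., 2021). The FCI algorithm is sound and complete in both settings (Zhang, 2008; Mooij and Claassen, 2020; arXiv:2612.36205). These guarantees presuppose that the input is the independence model of *some* graph. This is the part of the Markov and faithfulness assumptions that independence tests can refute (Zhang and Spirtes, 2008), so it is natural to ask exactly what it says.

For undirected graphs, Pearl and Paz (1985) answered this with five *clauses*: rules stating that if certain independences hold, then so does at least one of certain others. Finite systems also exist for special classes such as decomposable models (de Campos, 1996). For DAGs, Geiger (1987) and Pearl (1988) suggested that the number of axioms needed is unbounded. Studený (2005, Remark 3.5) and Li (2008) observed that DAG models are not closed under marginalization, so that no set of clauses defines them. That argument does not show whether the valid clauses follow from finitely many, and it does not apply once latent variables are allowed. Li left the latent case open, pointing only to a result of Geiger on Horn clauses.

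Other approaches work with a graph. Verma and Pearl (1992) gave an algorithm that constructs and checks a candidate DAG. The conditions of Sadeghi (2017) quantify over a preorder of the variables that is compatible with a graph. Meek and Sadeghi (2026) recover a canonical graph from a model assumed to be graphical.

We give a finite list of axioms that mention neither a graph nor an ordering, and prove that it characterizes the models of $\sigma$-MAGs (Theorem 1). We show that no finite list of clauses can do so (Theorem 2), and bound the number of statements needed to refute a model (Theorem 3). Finally, Yao and Mooij note that MAG-like descriptions of $d$-separation in cyclic graphs have had only partial success. Theorems 4 and 5 show that this criterion is harder in a precise sense.

| Class of models | Defined by finitely many clauses | Defined by finitely many axioms with quantifiers | Worst-case refutation size |
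|---|---|---|---|
| DAGs | no | yes | $\Theta(n)$ |
| Cycles, latents, selection; $\sigma$-separation | no | yes | between $n-2$ and $O(n^2)$ |
| Cycles, latents, selection; $d$-separation | no | no | $2^{\Omega(\sqrt{n/\log n})}$ for infinitely many $n$ |

All proofs are in the Supplementary Material.

## 2 Preliminaries

Throughout, $V$ is a finite set of variables. We write unions by juxtaposition, so $abZ=\{a,b\}\cup Z$.

**Definition 1.**

1. A *triple* consists of pairwise disjoint sets $X,Y,Z\subseteq V$. It is *elementary* if $|X|=|Y|=1$.
2. An *independence model* $\mathcal J$ is a set of triples containing all those with $X$ or $Y$ empty. We write $X\perp Y\mid Z$ for $(X,Y,Z)\in\mathcal J$.
3. For $A\subseteq V$, the undirected graph $M(A)$ on $A$ has the edge $ab$ if and only if $a\not\perp b\mid A\setminus ab$.

A *Directed Mixed Graph* (DMG) has directed and bidirected edges and may contain directed cycles. Bidirected edges stand for latent common causes.

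**Definition 2.** Let $G$ be a DMG with nodes $V\cup S$, where $S$ is a set of selection nodes.

1. $\mathcal J_d(G,S)$ is the set of triples $(X,Y,Z)$ in $V$ such that $ZS$ $d$-separates $X$ from $Y$. The model $\mathcal J_\sigma(G,S)$ is defined likewise.
2. For $A\subseteq V$, put $\mathrm{an}(A)=V\cap\mathrm{Anc}_G(AS)$. We call $A$ *ancestral* if $\mathrm{an}(A)=A$.
3. A *collider walk (path)* is a walk (path) whose interior nodes are all colliders.
4. For ancestral $A$, the undirected graph $M_G(A)$ on $A$ joins $a$ and $b$ if there is a collider path between them inside $AS$.

A collider walk between distinct nodes can be shortened to a collider path, so we may use walks in item 4. We rely on four known facts.

- **(F1)** In any DMG, $(X,Y,Z)\in\mathcal J_d(G,S)$ if and only if $Z$ separates $X$ from $Y$ in $M_G(\mathrm{an}(XYZ))$. In particular, this model has $M(A)=M_G(A)$ for ancestral $A$. This is the moralization criterion (Lauritzen et al., 1990; Spirtes, 1995, for cycles), applied after replacing each bidirected edge by a latent parent.
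- **(F2)** If $G$ is acyclic, $\mathcal J_d(G,S)$ satisfies Axiom 1 below (Pearl, 1988; Sadeghi, 2017).
- **(F3)** The $\sigma$-separations of a DMG are the $d$-separations of some acyclic DMG on the same nodes. In acyclic DMGs the two criteria agree (Forré and Mooij, 2017; Mooij and Claassen, 2020).
- **(F4)** The $m$-separation models of $\sigma$-MAGs are exactly the models $\mathcal J_\sigma(G,S)$ (Yao and Mooij, 2025, Theorems 1 and 2).

We call the models in (F4) *$\sigma$-MAG models*. By (F3), they are the models $\mathcal J_d(G,S)$ with $G$ acyclic.

## 3 Axioms & Characterization

The axioms use four notions, each read directly from the independence model.

**Definition 3.**

1. Distinct variables $a,b$ are *linked* if there is no $Z$ with $a\perp b\mid Z$.
2. $Z$ is an *irreducible separator* of $a$ and $b$ if $a\perp b\mid Z$ and $a\not\perp b\mid Z\setminus z$ for all $z\in Z$. A variable *lies between* $a$ and $b$ if it belongs to such a set.
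3. A variable $x\notin A$ *opens* $A$ if $A=abZ$ for some triple with $a\perp b\mid Z$ and $a\not\perp b\mid Zx$. Let $O(x)$ be the union of all sets that $x$ opens. We call $x$ an *opener* if $O(x)\neq\emptyset$.
4. A variable $y$ *points at* $c$ if they are linked and $y\in O(c)$.

Their graphical meaning is as follows. The first two items are familiar rules (Spirtes et al., 1995; Claassen and Heskes, 2011). Openers are the inducing vertices of Meek and Sadeghi (2026), who also use them to place arrowheads.

**Lemma 1.** *Let $\mathcal J=\mathcal J_d(G,S)$.*

1. *If $x$ opens $A$, then $x\notin\mathrm{an}(A)$.*
2. *If $G$ is acyclic and $x$ lies between $a$ and $b$, then $x\in\mathrm{an}(ab)$.*
3. *If $G$ is acyclic and $y$ points at $c$, then there is a collider path between them inside $\mathrm{an}(yc)\cup S$, and every such path is into $c$.*

We now state the axioms. The first collects the classical rules: it says that $\mathcal J$ is a weakly transitive compositional graphoid.

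**Axiom 1.** The relation $X\perp Y\mid Z$ is symmetric in $X$ and $Y$, and the following are equivalent:

- $X\perp YY'\mid Z$;
- $X\perp Y\mid Z$ and $X\perp Y'\mid Z$;
- $X\perp Y\mid Z$ and $X\perp Y'\mid ZY$;
- $X\perp Y\mid ZY'$ and $X\perp Y'\mid ZY$.

Moreover, $a\perp b\mid Z$ and $a\perp b\mid Zx$ imply $a\perp x\mid Z$ or $b\perp x\mid Z$.

**Axiom 2.** Every set $T$ of one to four openers contains an $x$ that lies between no two elements of $T\cup O(x)$.

**Axiom 3.** If $a\perp b\mid Z$, then $Z$ can be split into two possibly empty parts $Z_a,Z_b$ such that $a$ points at nothing in $Z_b$, $b$ points at nothing in $Z_a$, and no two variables in different parts point at each other.

Two stronger forms serve to exclude selection bias and confounding.

**Axiom 2′.** The conclusion of Axiom 2 holds for every set $T$ of one to four variables.

**Axiom 3′.** No two variables point at each other.

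It is convenient to name the violations. A *knot* is a set $T$ of one to four variables in which every $x$ lies between two elements of $T\cup O(x)$. A *chain* from $a$ to $b$ is a sequence $a=c_0,\dots,c_k=b$, with $k\ge2$, in which $c_{i-1}$ and $c_{i+1}$ point at $c_i$ for $0<i<k$. Axiom 3 says that if $a\perp b\mid Z$, then no chain from $a$ to $b$ has its interior in $Z$. Indeed, such a chain rules out every split. If there is none, take $Z_a$ to consist of the elements of $Z$ at which $a$ points, together with all those reachable from them by mutual pointing within $Z$.

In the next two examples, each model consists of the listed statements and their consequences under symmetry, decomposition and weak union.

*Four cannot be replaced by three.* Take $p\perp q$, $\;x_1\perp x_3\mid pqx_2x_4$ and $x_2\perp x_4\mid pqx_1x_3$. Axioms 1, 3 and 3′ hold. The set $\{x_1,x_2,x_3,x_4\}$ is a knot, and there is no smaller one.

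*Axiom 3 is not redundant.* Take $p\perp fw$, $\;x\perp y\mid p$ and $x\perp w\mid pyf$. Then $O(x)=O(y)=pfw$ and $O(f)=O(w)=pxy$. Axioms 1 and 2 hold, but $x,f,y,w$ is a chain.

Soundness follows quickly from Lemma 1.

**Lemma 2.** *If $G$ is acyclic, $\mathcal J_d(G,S)$ satisfies Axioms 1–3. It satisfies Axiom 2′ if $S=\emptyset$, and also Axiom 3′ if in addition $G$ is a DAG.*

For completeness we must build a graph from the axioms. We begin with the effect of dropping a variable from $M(A)$.

**Lemma 3.** *Assume Axiom 1, and let $a,b,x\in A$ be distinct.*

1. *If $ab$ is an edge of exactly one of $M(A)$ and $M(A\setminus x)$, then $x$ is adjacent to both $a$ and $b$ in $M(A)$.*
2. *If $x$ is adjacent to both $a$ and $b$ in $M(A)$, then $ab$ is an edge of $M(A)$ or of $M(A\setminus x)$.*
3. *If $ab$ is an edge of $M(A)$, then $ab$ is an edge of $M(A\setminus x)$ or $ax$ is an edge of $M(A\setminus b)$.*

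Write $x\preceq y$ if $y\notin O(x)$, and put ${\downarrow}A=\{x: x\preceq y\text{ for some }y\in A\}$. Informally, $x\preceq y$ means that no opening excludes $x$ as a cause of $y$. The next lemma shows that Axiom 1 alone supplies a canonical preorder with the upward stability studied by Sadeghi (2017).

**Lemma 4.** *Assume Axiom 1.*

1. *If $x$ opens $A$, then $x$ opens ${\downarrow}A$. The relation $\preceq$ is a preorder.*
2. *Let $a,b\in A\subseteq A'$. If $ab$ is an edge of $M(A)$, then $M(A')$ has a path from $a$ to $b$ with interior in $A'\setminus A$. The converse holds if $A'\subseteq{\downarrow}A$.*

A *class* is an equivalence class of $\preceq$. All members of a class $E$ have the same set $O(x)$, which we denote by $O(E)$. A nonempty set $D$ is *closed* if ${\downarrow}D=D$. The non-openers, if there are any, form the least class.

**Lemma 5.** *Assume Axioms 1 and 2.*

1. *Every irreducible separator of $a$ and $b$ lies in ${\downarrow}(ab)$. Hence $a,b$ are linked if and only if they are adjacent in $M({\downarrow}(ab))$.*
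2. *Let $E$ be a class and $A\subseteq E\cup O(E)$. If $x\in E\cap A$ has non-adjacent neighbors $u,v$ in $M(A)$, then $x$ lies between two elements of $uv\cup O(E)$.*

Put $W=\emptyset$ if Axiom 2′ holds, and otherwise let $W$ be the set of non-openers. In either case no knot is disjoint from $W$. The following lemma explains why four variables suffice.

**Lemma 6.** *Assume Axioms 1 and 2, and let $E\ne W$ be a class. Let $L_E$ be the graph on $E\cup O(E)$ that joins all linked pairs and all pairs inside $O(E)$. Then $L_E$ is chordal. Moreover, $E$ can be ordered so that, for each $x\in E$, the neighbors of $x$ that lie in $O(E)$ or precede $x$ form a clique.*

**Definition 4 (Graph of a model).** Fix such an order on each class other than $W$. The DMG $G_{\mathcal J}$ has, for each linked pair $a,b$:

1. a new selection node $s$ with $a\to s\leftarrow b$, if $a,b\in W$;
2. the edge $a\to b$, if $a$ precedes $b$ in a class other than $W$, or if $a\preceq b$ and $b\not\preceq a$;
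3. the edge $a\leftrightarrow b$, if $a$ and $b$ are incomparable.

In addition, each element of $W$ gets a selection child of its own. Let $S$ be the set of all these selection nodes.

This graph is acyclic, $\mathrm{an}(\emptyset)=W$, and every closed set is ancestral. We compare its model with $\mathcal J$ in two steps.

**Lemma 7.** *Assume Axioms 1–3 and let $G=G_{\mathcal J}$. Then $M_G(A)\subseteq M(A)$ for every ancestral $A$, and $\mathcal J\subseteq\mathcal J_d(G,S)$.*

**Lemma 8.** *Under the same assumptions, $\mathcal J_d(G,S)\subseteq\mathcal J$.*

Together these give the characterization.

**Theorem 1.** *Let $\mathcal J$ be an independence model on $V$.*

1. *$\mathcal J$ is a $\sigma$-MAG model if and only if it satisfies Axioms 1, 2 and 3.*
2. *$\mathcal J=\mathcal J_\sigma(G,\emptyset)$ for some DMG $G$ if and only if it satisfies Axioms 1, 2′ and 3.*
3. *$\mathcal J$ is the $d$-separation model of a DAG on $V$ if and only if it satisfies Axioms 1, 2′ and 3′.*

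## 4 Clauses and Refutations

Axiom 1 is a finite list of clauses, but Axioms 2 and 3 are not. In this section we show that they cannot be replaced by finitely many clauses.

**Definition 5 (Clause).** A *clause of length $r+s$* is a rule
$$\varphi_1\wedge\dots\wedge\varphi_r\implies\psi_1\vee\dots\vee\psi_s,$$
where each $\varphi_i,\psi_j$ is an independence statement whose arguments are Boolean combinations of symbols for sets and singletons. It *holds* in a model if it is true under every substitution that turns all its statements into triples.

One family of models serves both here and in Section 5.

**Definition 6.** For $p,c\ge2$, take disjoint sets $P,C$ of sizes $p,c$. The model $\mathcal K_{p,c}$ on $PC$ contains a triple with $X,Y$ nonempty if and only if $XY\subseteq P$ and $Z\cap C\in\{\emptyset,C\}$.

For $P=\{a,b\}$, the only independences are $a\perp b$ and $a\perp b\mid C$. The case $\mathcal K_{2,2}$ is the well-known two-cycle example (Spirtes, 1995; Richardson, 1996). Following the general plan of Studený (1992), we show that these models look representable to every short rule.

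**Lemma 9.** *For any set of fewer than $c$ triples, some DAG on the variables of $\mathcal K_{2,c}$ agrees with $\mathcal K_{2,c}$ on all of them.*

**Theorem 2.** *Let $c\geq 2$ and $C=z_1\cdots z_c$. The clause*
$$a\perp b\ \wedge\ a\perp b\mid C\implies\bigvee_{i=1}^c a\perp b\mid C\setminus z_i \tag{1}$$
*holds in every $\sigma$-MAG model, but does not follow from the clauses of length less than $c$ that hold in all DAGs. Hence the clauses valid for DAGs have no finite basis. Moreover, no class that contains the DAG models and is contained in the $\sigma$-MAG models is defined by finitely many clauses.*

In particular, this settles the case of DAGs with latent variables. Since clauses must grow with the number of variables, we next ask how fast. The following notion corresponds to the certificates of exact learning theory (Hellerstein et al., 1996).

**Definition 7 (Refutation).** Let $\mathcal C$ be a class of models and $\mathcal J\notin\mathcal C$. A *refutation* of $\mathcal J$ is a set of triples on which no member of $\mathcal C$ with the same variables agrees with $\mathcal J$. Let $r_{\mathcal C}(n)$ be the least $r$ such that every $\mathcal J\notin\mathcal C$ on $n$ variables has a refutation of size at most $r$.

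**Theorem 3.** *For DAG models, $r_{\mathcal C}(n)=\Theta(n)$. For $\sigma$-MAG models, $n-2\le r_{\mathcal C}(n)=O(n^2)$ when $n\ge4$.*

Thus, if a distribution is faithful to no $\sigma$-MAG, then $O(n^2)$ of its exponentially many independence and dependence statements already prove this.

## 5 $d$-Separation with Cycles

Linear feedback models obey the stronger $d$-separation criterion (Spirtes, 1995). Let $\mathcal D$ be the class of all models $\mathcal J_d(G,S)$, where $G$ may be cyclic.

A *sentence* is a closed formula built from equality, membership and statements $X\perp Y\mid Z$, using Boolean connectives and quantifiers over elements and subsets of $V$. This is monadic second-order logic. Each axiom of Section 3 is a sentence. Membership in $\mathcal D$, however, can depend on comparing the sizes of two sets.

**Lemma 10.** *$\mathcal K_{p,c}\in\mathcal D$ if and only if $c\ge p$. In that case the model is realized without bidirected edges or selection nodes.*

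This gives an analogue of the theorem of Mayhew et al. (2018) on representable matroids.

**Theorem 4.** *No finite set of sentences defines $\mathcal D$. The same holds if bidirected edges, selection nodes, or both are forbidden.*

Short refutations are lost as well. The proof builds the random-parity test for equality of strings (see Kushilevitz and Nisan, 1997) into a graph, and uses cycles to hide which parities are tested.

**Theorem 5.** *There is a constant $\gamma>0$ such that $r_{\mathcal D}(n)\ge2^{\gamma\sqrt{n/\log n}}$ for infinitely many $n$.*

## 6 Discussion and Conclusion

Axioms 1–3 describe everything that faithfulness to an unknown $\sigma$-MAG implies about conditional independence. Within this class, selection bias is needed to explain a model exactly when Axiom 2′ fails. If Axiom 2′ holds, a plain DAG suffices exactly when Axiom 3′ does. For $d$-separation with cycles, no finite description in the same language exists.

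Our results concern exact independence information, and we have not addressed how to find a refutation efficiently or from finite samples. The exact order of $r_{\mathcal C}(n)$ for $\sigma$-MAG models, between $n$ and $n^2$, also remains open.

## References

- S. Bongers, P. Forré, J. Peters and J. M. Mooij (2021). Foundations of structural causal models with cycles and latent variables. *Annals of Statistics* 49.
- T. Claassen and T. Heskes (2011). A logical characterization of constraint-based causal discovery. *UAI*.
- L. M. de Campos (1996). Characterizations of decomposable dependency models. *Journal of Artificial Intelligence Research* 5.
- G. A. Dirac (1961). On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25.
- P. Forré and J. M. Mooij (2017). Markov properties for graphical models with cycles and latent variables. arXiv:1710.08775.
- D. Geiger (1987). The non-axiomatizability of dependencies in directed acyclic graphs. Technical report, UCLA.
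- L. Hellerstein, K. Pillaipakkamnatt, V. Raghavan and D. Wilkins (1996). How many queries are needed to learn? *Journal of the ACM* 43.
- E. Kushilevitz and N. Nisan (1997). *Communication Complexity*. Cambridge University Press.
- S. L. Lauritzen, A. P. Dawid, B. N. Larsen and H.-G. Leimer (1990). Independence properties of directed Markov fields. *Networks* 20.
- S. Li (2008). Causal models have no complete axiomatic characterization. arXiv:0804.2401.
- *Local constraint-based causal discovery in the presence of cycles and latent variables* (2026). arXiv:2612.36205.
- D. Mayhew, M. Newman and G. Whittle (2018). Yes, the "missing axiom" of matroid theory is lost forever. *Transactions of the AMS* 370.
- C. Meek and K. Sadeghi (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.
- J. M. Mooij and T. Claassen (2020). Constraint-based causal discovery using partial ancestral graphs in the presence of cycles. *UAI*.
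- J. Pearl (1988). *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann.
- J. Pearl and A. Paz (1985). Graphoids: a graph-based logic for reasoning about relevance relations. Technical report, UCLA.
- T. Richardson (1996). A discovery algorithm for directed cyclic graphs. *UAI*.
- T. Richardson and P. Spirtes (2002). Ancestral graph Markov models. *Annals of Statistics* 30.
- K. Sadeghi (2017). Faithfulness of probability distributions and graphs. *Journal of Machine Learning Research* 18.
- P. Spirtes (1995). Directed cyclic graphical representations of feedback models. *UAI*.
- P. Spirtes, C. Meek and T. Richardson (1995). Causal inference in the presence of latent variables and selection bias. *UAI*.
- M. Studený (1992). Conditional independence relations have no finite complete characterization. *Transactions of the 11th Prague Conference*.
- M. Studený (2005). *Probabilistic Conditional Independence Structures*. Springer.
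- T. Verma and J. Pearl (1992). An algorithm for deciding if a set of observed independencies has a causal explanation. *UAI*.
- B. Yao and J. M. Mooij (2025). $\sigma$-Maximal ancestral graphs. *UAI*.
- J. Zhang (2008). On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. *Artificial Intelligence* 172.
- J. Zhang and P. Spirtes (2008). Detection of unfaithfulness and robust causal inference. *Minds and Machines* 18.

# Supplementary Material

## A Proofs

### A.1 Proofs in Section 3

**Proof of Lemma 1.**

1. If $x\in\mathrm{an}(A)$, then $\mathrm{an}(Ax)=\mathrm{an}(A)$. By (F1), the two triples in Definition 3(3) are decided in the same undirected graph. Enlarging a separating set keeps it separating, so $x$ does not open $A$.

2. Suppose $a\perp b\mid Z$ and $Z\not\subseteq\mathrm{an}(ab)$. By acyclicity, some $z\in Z\setminus\mathrm{an}(ab)$ has no other descendant in $Z\setminus\mathrm{an}(ab)$, and hence none in $Z$. Then $M_G(\mathrm{an}(abZ\setminus z))$ is a subgraph of $M_G(\mathrm{an}(abZ))$ that omits $z$. So $a\perp b\mid Z\setminus z$, and $Z$ is not irreducible.

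3. Since $y,c$ are linked, they are adjacent in $M_G(\mathrm{an}(yc))$. Suppose a path realizing this edge leaves $c$ by $c\to d$. The node $d$ is an ancestor of $y$, $c$ or $S$, and by acyclicity not of $c$. Thus $c\in\mathrm{an}(y)$, contrary to item 1. ∎

**Proof of Lemma 2.** Axiom 1 is (F2).

Given $T$, choose $x\in T$ with no other descendant in $T$. By Lemma 1(1), $x$ is not an ancestor of any element of $O(x)$. If $x$ is an opener, or if $S=\emptyset$, it is not an ancestor of $S$ either. Lemma 1(2) now gives Axioms 2 and 2′ respectively.

Given a chain from $a$ to $b$ with interior in $Z$, concatenate the paths of Lemma 1(3). The result is a collider walk inside $\mathrm{an}(abZ)\cup S$, so $a\not\perp b\mid Z$. This proves Axiom 3. In a DAG no collider path is into both endpoints, which gives Axiom 3′. ∎

**Proof of Lemma 3.** Put $Z=A\setminus abx$.

1. Suppose, say, that $a\perp x\mid Zb$. By Axiom 1, each of $a\perp b\mid Z$ and $a\perp b\mid Zx$ is then equivalent to $a\perp bx\mid Z$. So they are equivalent to each other.

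2. If $a\perp b\mid Z$ and $a\perp b\mid Zx$, then without loss of generality $a\perp x\mid Z$. Hence $a\perp bx\mid Z$, and so $a\perp x\mid Zb$.

3. If $a\perp b\mid Z$ and $a\perp x\mid Z$, then $a\perp b\mid Zx$. ∎

**Proof of Lemma 4.**

1. We claim that if $x$ opens $A$ and $y\notin Ax$ does not, then $x$ opens $Ay$. Let $uv$ be a non-edge of $M(A)$ that is an edge of $M(Ax)$. It is a non-edge of $M(Ay)$. Suppose $x$ does not open $Ay$. Then $uv$ is a non-edge of $M(Axy)$, so by Lemma 3(1), $yu$ and $yv$ are edges of $M(Axy)$. Since $x$ does not open $Ay$, they are also edges of $M(Ay)$. This contradicts Lemma 3(2) and proves the claim.

   Now $x\notin{\downarrow}A$, and no element of ${\downarrow}A$ opens a superset of $A$. Adding these elements one at a time shows that $x$ opens ${\downarrow}A$. In particular, $y\preceq z$ and $z\in O(x)$ imply $y\in O(x)$, which is transitivity. Reflexivity holds because $x\notin O(x)$.

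2. By Lemma 3(1), every edge of $M(B\setminus x)$ is an edge of $M(B)$ or joins two neighbors of $x$ in $M(B)$. If $x$ does not open $B\setminus x$, then by Lemma 3(2) all such pairs in $B\setminus x$ are edges of $M(B\setminus x)$. Remove the elements of $A'\setminus A$ one at a time. ∎

**Proof of Lemma 5.**

1. Let $x$ lie between $a$ and $b$. If $x\notin{\downarrow}(ab)$, then $a,b\in O(x)$, and $\{x\}$ violates Axiom 2. Any separator can be shrunk to an irreducible one. So unlinked $a,b$ have a separator inside ${\downarrow}(ab)$, and by Lemma 4(2) they are non-adjacent in $M({\downarrow}(ab))$. Linked variables are adjacent in every $M(A)$ containing them.

2. Call a triple $(a,b,Z)$ *admissible* if
$$a,b\in uv\cup O(E),\qquad x\in Z\subseteq E\cup O(E),\qquad a\perp b\mid Z,\qquad a\not\perp b\mid Z\setminus x.$$
By Lemma 3, the last two conditions say that $a,b$ are non-adjacent neighbors of $x$ in $M(abZ)$. Thus $(u,v,A\setminus uv)$ is admissible. Choose an admissible triple with $|Z|$ least. We show that $Z$ is irreducible. Suppose $a\perp b\mid Z\setminus z$, so that $z\ne x$.

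   If $z\in E$, then $z$ opens no set containing $x$. Hence $ax$ and $bx$ remain edges of $M(abZ\setminus z)$, and $(a,b,Z\setminus z)$ is admissible. This contradicts minimality.

   If $z\in O(E)$, then by Axiom 1 we may assume $a\perp z\mid Z\setminus z$. Neither $(a,b,Z\setminus z)$ nor $(a,z,Z\setminus z)$ is admissible, so $a\perp b\mid Z\setminus zx$ and $a\perp z\mid Z\setminus zx$. Hence $a\perp b\mid Z\setminus x$, again a contradiction. ∎

**Proof of Lemma 6.** Write $O=O(E)$. Consider a sequence $u,x,\dots,v$ of at least three distinct variables, with $u\in E\cup O$ and all others in $E$. Assume that consecutive members are linked and that $u$ is linked to no member but $x$. We claim that $x$ lies between two elements of $uv\cup O$.

The set ${\downarrow}(ux)$ contains $E$ and is contained in $E\cup O$. The sequence is a path in $M({\downarrow}(ux))$, and by Lemma 5(1), $u$ is adjacent there to no member but $x$. Remove the members strictly between $x$ and $v$ from the set. By Lemma 4(2), $u$ and $v$ become non-adjacent neighbors of $x$. Lemma 5(2) proves the claim.

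Suppose $L_E$ has a chordless cycle of length at least four. As $O$ is a clique, the cycle has at most two nodes in $O$, and these are consecutive. There are three cases, where all $x_i\in E$ and $w,w'\in O$.

- The cycle is $w,x_1,\dots,x_k,w'$ with $k\ge2$. The sequences $(w,x_1,\dots,x_k)$ and $(w',x_k,\dots,x_1)$ show that $\{x_1,x_k\}$ is a knot.
- The cycle is $w,x_1,\dots,x_k$ with $k\ge3$. The sequences $(w,x_1,x_2)$, $(x_1,x_2,\dots,x_k)$ and $(w,x_k,\dots,x_2)$ show that $\{x_1,x_2,x_k\}$ is a knot.
- The cycle is $x_1,\dots,x_k$ with $k\ge4$. The sequences $(x_2,x_1,x_k)$, $(x_1,x_2,x_3)$, $(x_2,x_3,\dots,x_k)$ and $(x_1,x_k,\dots,x_3)$ show that $\{x_1,x_2,x_3,x_k\}$ is a knot.

Since $E$ contains no knot, $L_E$ is chordal. A chordal graph is complete or has two non-adjacent simplicial nodes, that is, nodes whose neighbors form a clique (Dirac, 1961). So we can repeatedly delete a simplicial node outside the clique $O$. Order $E$ in reverse order of deletion. ∎

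In $G=G_{\mathcal J}$, every edge into a node $x$ of a class $E$ comes from $O(E)$ or from an earlier member of $E$. Lemma 6 therefore gives:

> **(★)** If $y\to x$ with $y,x$ in the same class, and $w\ne y$ has an edge into $x$, then $w$ and $y$ are linked. In particular, $w\leftrightarrow x$ implies $w\leftrightarrow y$.

**Proof of Lemma 7.** Let $ab$ be an edge of $M_G(A)$. We may assume that $a,b$ are not linked. Take a shortest collider path $a=c_0,\dots,c_k=b$ inside $AS$. Then $k\ge2$. The path contains no selection node $s$, since it would then be $a\to s\leftarrow b$.

Suppose $c_0$ and $c_1$ are in the same class. Then $c_0\to c_1$, and by (★), $c_0$ and $c_2$ are linked, so $k>2$. Hence $c_1\leftrightarrow c_2$ and $c_0\leftrightarrow c_2$, which shortens the path. The same argument applies at the other end. All remaining edges are bidirected.

So every edge of the path joins different classes, and each arrowhead on it is an instance of pointing. The path is therefore a chain, and Axiom 3 gives $a\not\perp b\mid A\setminus ab$.

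Now let $a\perp b\mid Z$ in $\mathcal J$. By Lemma 4(2), $Z$ separates $a$ from $b$ in $M({\downarrow}(abZ))$. This graph contains $M_G({\downarrow}(abZ))$ and hence $M_G(\mathrm{an}(abZ))$. By (F1), the triple is in $\mathcal J_d(G,S)$. Under Axiom 1 a model is determined by its elementary triples, so the inclusion follows. ∎

**Proof of Lemma 8.** Write $\mathcal J'=\mathcal J_d(G,S)$. We show by induction on the closed set $D$ that $\mathcal J$ and $\mathcal J'$ agree on triples inside $D$. Call an ancestral set $A\subseteq D$ *full* if ${\downarrow}A=D$. The induction hypothesis gives
$$M(A)=M_G(A)\quad\text{for every ancestral }A\subseteq D\text{ that is not full.}\tag{2}$$

Suppose $(a,b,Z)\in\mathcal J'\setminus\mathcal J$ lies inside $D$, with $|Z|$ least. If $(a,b,Z\setminus z)\in\mathcal J'$ for some $z\in Z$, then without loss of generality $(a,z,Z\setminus z)\in\mathcal J'$. Both triples are in $\mathcal J$ by minimality, and Axiom 1 gives $(a,b,Z)\in\mathcal J$, a contradiction. So $Z$ is irreducible in $\mathcal J'$, and $Z\subseteq\mathrm{an}(ab)\subseteq{\downarrow}(ab)$ by Lemma 1(2). The induction hypothesis forces $D={\downarrow}(ab)$.

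It suffices to prove $M(A)\subseteq M_G(A)$ for every full $A$. For then $Z$ separates $a$ from $b$ in $M(\mathrm{an}(ab))$, and Lemma 4(2) gives $(a,b,Z)\in\mathcal J$.

If $D=W$, the only full set is $W$. By Lemma 5(1) the edges of $M(W)$ are linked pairs, so they lie in $M_G(W)$. Otherwise let $E,F$ be the maximal classes of $D$, with $E=F$ if there is only one. Neither equals $W$. Call a pair $uv$ *spanning* if ${\downarrow}(uv)=D$. Call a full set $A$ *good* if every spanning edge of $M(A)$ is a linked pair.

*Step 1: If $A$ is good, every edge $xu$ of $M(A)$ with $x\in E\cup F$ lies in $M_G(A)$.*

By symmetry let $x\in E$. The claim is clear for spanning edges, so assume $E\ne F$ and $u\notin F$. The set $A\setminus F$ is ancestral and not full. By (2), we may assume that $xu$ is not an edge of $M(A\setminus F)$. For each $f\in F\cap A$ it is an edge of $M((A\setminus F)f)$, by Lemma 4(2). Lemma 3(1) gives
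$$xf\text{ and }uf\text{ are edges of }M((A\setminus F)f)\quad\text{for every }f\in F\cap A.\tag{3}$$
By Lemma 4(2), each of $x,u$ thus has a neighbor in $F$ in the graph $M(A)$. As $A$ is good, every edge of $M(A)$ between $E$ and $F$ is a bidirected edge of $G$.

Suppose first that $u\in E$. If $x$ and $u$ had no common neighbor in $F$, each would have a neighbor in $F\subseteq O(E)$ not adjacent to the other. Since $A\subseteq E\cup O(E)$, Lemma 5(2) would make $\{x,u\}$ a knot. So $x\leftrightarrow f\leftrightarrow u$ for some $f\in A$, as required.

Now suppose $u\in B:=A\setminus EF$. Take $f\in F\cap A$ with $x\leftrightarrow f$. By (★), we may pass to parents until $f$ has no parent in $F$. Passing to parents from $x$ in the same way gives $e\in E\cap A$ with no parent in $E$ and $e\leftrightarrow f$. The sets $B$, $Be$ and $Bf$ are ancestral and not full.

By (3) and Lemma 4(2), $uf$ is an edge of $M(Bef)$. By Lemma 3(3) and (2), $uf$ is an edge of $M_G(Bf)$ or $ue$ is an edge of $M_G(Be)$. The corresponding collider path is into $f$ or $e$, because these nodes have no child in $BS$. Appending $f\leftrightarrow x$ or $e\leftrightarrow f\leftrightarrow x$ gives a collider walk from $u$ to $x$.

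*Step 2: Every full set is good.*

We use downward induction. The set $D$ is good by Lemma 5(1). Let $A\ne D$ be full, and choose $x\in D\setminus A$ whose parents all lie in $A$. Then $Ax$ is full, hence good, and $x$ has no child in $AS$.

Let $uv$ be a spanning edge of $M(A)$ that is not linked. It is not an edge of $M(Ax)$, so $ux$ and $vx$ are, by Lemma 3(1). Both of these edges meet $E\cup F$. This is clear if $E\ne F$. If $E=F$, then, say, $u\in E$. So $ux$ is spanning and hence linked, and since $x$ is not a parent of $u$, we get $x\in E$.

Step 1 now gives collider paths from $u$ and from $v$ to $x$, both necessarily into $x$. So $uv$ is an edge of $M_G(Ax)$, and by Lemma 7 of $M(Ax)$. This is a contradiction.

*Step 3: The remaining edges.*

Let $A$ be full and $uv$ an edge of $M(A)$ with $u,v\notin E\cup F$. By (2), we may assume that it is not an edge of $M(A\setminus E)$. Choose $e\in E\cap A$ with no parent in $E$. The set $A'=(A\setminus E)e$ is full, and $uv$ is an edge of $M(A')$ by Lemma 4(2). By Lemma 3(1), so are $ue$ and $ve$. Steps 1 and 2 give collider paths from $u$ and $v$ to $e$ inside $A'S$. Both are into $e$, which has no child there. Hence $uv$ is an edge of $M_G(A)$. ∎

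**Proof of Theorem 1.** Necessity follows from Lemma 2, (F3) and (F4). For sufficiency, Lemmas 7 and 8 give $\mathcal J=\mathcal J_d(G_{\mathcal J},S)$ with $G_{\mathcal J}$ acyclic. This proves item 1. Under Axiom 2′ we have $S=\emptyset$, which proves item 2.

For item 3 we first derive Axiom 3. Under Axiom 3′ every chain has the form $a,c,b$. Suppose $a\perp b\mid Z$ with $c\in Z$, and remove elements one at a time until the separator is irreducible. By Lemma 3(2), $c$ is never removed, since it is linked to both $a$ and $b$. So $c$ lies between $a,b\in O(c)$, contrary to Axiom 2′. Thus item 2 applies, and by Axiom 3′ the graph $G_{\mathcal J}$ has no bidirected edge. ∎

### A.2 Proofs in Section 4

**Proof of Lemma 9.** Let $P=\{a,b\}$ and list $C$ as $z_1,\dots,z_c$ in uniformly random order. Let $H$ be the DAG with edges
$$z_i\to z_j\ \ (i<j),\qquad a\to z_i\ \ (i\text{ odd}),\qquad b\to z_i\ \ (i\text{ even}).$$
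The nodes $a,b$ are non-adjacent roots with no common child. So $a\perp b$ and $a\perp b\mid C$ always hold in $H$.

Fix an elementary triple outside $\mathcal K_{2,c}$. Let $R\neq\emptyset$ be the set of elements of $C$ that occur in it, and let $z_j$ be the last of them. In the graph of (F1) for this triple, each of $z_1,\dots,z_{j-1}$ is adjacent to all other nodes. So the triple can hold in $H$ only if all of them are in its conditioning set.

If $R\ne C$, this requires $R$ to be an initial segment of the order, which has probability $1/\binom c{|R|}\le1/c$. If $R=C$, one of the two endpoints of the triple lies in $C$ and must come last, which has probability at most $1/c$.

Any triple $(X,Y,Z)\notin\mathcal K_{2,c}$ has $x\in X$ and $y\in Y$ with $(x,y,Z)\notin\mathcal K_{2,c}$. By decomposition, it too holds in $H$ with probability at most $1/c$. A union bound completes the proof. ∎

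**Proof of Theorem 2.** If (1) fails in a $\sigma$-MAG model, then $C$ is an irreducible separator of $a$ and $b$. Lemma 5(1) gives $C\subseteq{\downarrow}(ab)$. Then $a\perp b$ and Lemma 4(2) give $a\perp b\mid C\setminus z_1$, a contradiction.

Clause (1) fails in $\mathcal K_{2,c}$, which is therefore not a $\sigma$-MAG model. On the other hand, an instance of a clause of length less than $c$ involves fewer than $c$ triples. If it fails in $\mathcal K_{2,c}$, then by Lemma 9 it fails in some DAG. So $\mathcal K_{2,c}$ satisfies every such clause that holds in all DAGs. Any finite set of clauses has bounded length, and the remaining assertions follow by taking $c$ large. ∎

**Proof of Theorem 3.** Both lower bounds follow from Lemma 9 with $c=n-2$.

For the upper bounds, two triples *witness* that $x$ opens a given set, and at most $n$ triples witness that a given separator is irreducible. A failure of Axiom 1 is refuted by at most four triples.

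Suppose $T$ violates Axiom 2, or Axiom 2′ in the DAG case. For each $x\in T$, witness its irreducible separator, the membership in $O(x)$ of those endpoints that lie there, and, where required, that $x$ is an opener. The set $T$ violates the axiom in any model that agrees on these $O(n)$ triples. By Theorem 1, it remains to treat the case where only the third axiom fails.

*DAG models.* Let $x,y$ point at each other, and put $D={\downarrow}x\cup{\downarrow}y$. By Lemma 4(1), each $z\notin{\downarrow}x$ opens a superset of ${\downarrow}x$. Witness this, do the same for $y$, and add the triple $(x,y,D\setminus xy)$. These are $O(n)$ triples.

In a DAG that agrees on them, ${\downarrow}x$ and ${\downarrow}y$ are ancestral by Lemma 1(1). By (F1), $x$ and $y$ are adjacent or have a common child in $D$. Then one of ${\downarrow}x,{\downarrow}y$ contains both $x$ and $y$. This is impossible, as they are incomparable.

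*$\sigma$-MAG models.* Let $a\perp b\mid Z$, let $a=c_0,\dots,c_k=b$ be a chain with interior in $Z$, and put $D={\downarrow}(abZ)$. Write $[c]$ for the class of $c$. All notions of Section 3 refer to $\mathcal J$.

For an opener $r$ and a variable $w\in O(r)$ not linked to $r$, let $N(r,w)$ be the set of elements of $[r]$ linked to both. For fixed $r$ these sets are nested. Otherwise take $c\in N(r,w)\setminus N(r,w')$ and $c'\in N(r,w')\setminus N(r,w)$. Then $w,c,c',w'$ or $w,c,r,c',w'$ is a chordless cycle in $L_{[r]}$, contrary to Lemma 6.

Whenever such a $w$ exists, choose $w_r$ with $N(r,w_r)$ largest, and an irreducible separator $Z_r$ of $r$ and $w_r$. By Lemmas 5(1) and 4(2), $Z_r$ separates them in $M({\downarrow}(rw_r))$. Hence $N(r,w_r)\subseteq Z_r$.

List the following $O(n^2)$ triples:

1. a witness for each relation $y\in O(x)$, and a separating triple for each unlinked pair;
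2. a witness for the irreducibility of each $Z_r$;
3. whenever $y$ points at $c$, the triples $(y,c,{\downarrow}(yc)\setminus([c]\cup y))$ and $(y,c,{\downarrow}(yc)\setminus([c]\cup[y]))$, which are not in $\mathcal J$;
4. the triple $(a,b,D\setminus ab)$, which is in $\mathcal J$ by Lemma 4(2).

Suppose $\mathcal J_d(H,S)$, with $H$ acyclic, agrees with $\mathcal J$ on this list. By item 1 and Lemma 1(1), closed sets are ancestral in $H$. Also, variables adjacent in $H$ are linked.

Let $r\to c$ in $H$ with $r\in[c]$, and let $w$ point at $c$. We claim that $w$ is linked to $r$. Otherwise $c\in N(r,w)\subseteq Z_r$. By item 2 and Lemma 1(2), $c$ is then an ancestor of $r$, $w_r$ or $S$ in $H$. Acyclicity excludes the first possibility, and item 1 excludes the other two.

So replacing an interior member of the chain by an $H$-parent in its class gives another chain inside $D$. By acyclicity, we may assume that no interior member has an $H$-parent in its class.

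The set $B={\downarrow}(c_0c_1)\setminus[c_1]$ is closed, so $B$ and $Bc_1$ are ancestral in $H$. Item 3 and (F1) give a collider path from $c_0$ to $c_1$ inside $Bc_1S$. It is into $c_1$, because $c_1$ has no child in $BS$. The other end of the chain is symmetric.

For consecutive interior members $c,c'$, put $B={\downarrow}(cc')\setminus([c]\cup[c'])$, which is an intersection of two closed sets. Then $Bc$ and $Bc'$ are ancestral in $H$, and item 3 gives a collider path inside $Bcc'S$ that is into both $c$ and $c'$.

These paths concatenate to a collider walk from $a$ to $b$ inside $DS$. This contradicts item 4. ∎

### A.3 Proofs in Section 5

**Proof of Lemma 10.** Let $c\ge p$. Join all pairs in $C$ by directed edges in both directions, and give each element of $P$ its own child in $C$. Every triple inside $P$ holds. Any other triple is decided in $M_G(PC)$, where all pairs are adjacent except those inside $P$. By (F1), the model is $\mathcal K_{p,c}$.

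Conversely, let $\mathcal K_{p,c}=\mathcal J_d(G,S)$. Each element of $C$ opens $P$, because $p,c\ge2$. By Lemma 1(1), every edge between $PS$ and $C$ is into $C$. Each $u\in P$ has a neighbor in $C$ in the graph $M_G(PC)$. Stopping the corresponding collider path at its first node $x_u\in C$ gives a collider path from $u$ into $x_u$. If $x_u=x_v$ for $u\ne v$, then $uv$ is an edge of $M_G(PC)$, which is false. So $u\mapsto x_u$ is injective. ∎

**Proof of Theorem 4.** A finite set of sentences is equivalent to a single one. On the models $\mathcal K_{p,c}$, Definition 6 translates it into a monadic second-order sentence about a set partitioned into $P$ and $C$.

The truth of such a sentence depends only on $\min(p,N)$ and $\min(c,N)$, for some $N\geq 2$. This is the standard Ehrenfeucht–Fraïssé argument. Suppose that corresponding cells of two partitions have equal sizes or both have size at least $2t$. Then any subset chosen on one side can be answered on the other so that corresponding cells of the refined partitions have equal sizes or both have size at least $t$. So $N=2^{q+1}$ suffices for quantifier depth $q$.

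Hence the sentence does not distinguish $\mathcal K_{N,N}$ from $\mathcal K_{N+1,N}$. By Lemma 10, the first belongs to each of the classes in question, and the second to none. ∎

**Proof of Theorem 5.** Fix $k\ge2$, put $m=2k+2$, and let $\ell$ be least with $2^\ell>(2m)^m$. The variables are partitioned into *clusters*: two singletons $\{a\},\{b\}$, and sets $C$, $Q_{i,\varepsilon}$, $R_{i,\varepsilon}$ of size $m$, for $1\le i\le\ell$ and $\varepsilon\in\mathbb F_2$. Thus $n=\Theta(k^2\log k)$.

The *left side* consists of $a$ and the $Q$-clusters. The *right side* consists of $b$ and the $R$-clusters. For $x,y\in\mathbb F_2^\ell$ put
$$Q_x=\bigcup_iQ_{i,x_i},\qquad R_y=\bigcup_iR_{i,y_i},\qquad A_{x,y}=ab\cup C\cup Q_x\cup R_y .$$
For a union of clusters $A$, let $\Gamma(A)$ be the complete graph on $A$ with two exceptions:

- if $C\not\subseteq A$, there are no edges between the two sides;
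- $ab$ is an edge only if $A\supseteq A_{x,y}$ for some $x\ne y$.

Let $\mathcal J$ contain $(X,Y,Z)$ if and only if $Z$ separates $X$ from $Y$ in $\Gamma(A)$, where $A$ is the union of the clusters meeting $XYZ$. We show that $\mathcal J\notin\mathcal D$ and that every refutation has at least $2^k$ triples. This proves the theorem.

*Step 1: $\mathcal J\notin\mathcal D$.*

Suppose $\mathcal J=\mathcal J_d(G,S)$. Every variable outside $A_{x,x}$ opens $A_{x,x}$, as witnessed by $a,b$. Every element of $C$ opens $V\setminus C$, as witnessed by $a$ and any element of an $R$-cluster. By Lemma 1(1), the sets $A_{x,x}$ and $V\setminus C$ are ancestral. Since $M_G(V\setminus C)=\Gamma(V\setminus C)$, no collider path avoiding $C$ joins the two sides. In particular, no edge does.

Every $A_{x,y}$ is ancestral. Indeed, $abC$ is the intersection of the sets $A_{x,x}$, so it is ancestral. The parents of $Q_x$ lie in $A_{x,x}\cup S$ but not on the right side, and symmetrically for $R_y$. Thus $ab$ is an edge of $M_G(A_{x,y})$ if and only if $x\ne y$.

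Define the *type* of $x$ to consist of:

- the partition of $C$ given by bidirected paths inside $C\cup Q_x\cup S$;
- the set of $c\in C$ for which there is a collider path from $a$ into $c$ inside $a\cup C\cup Q_x\cup S$.

There are at most $m^m2^m<2^\ell$ types, so some $x\ne y$ have the same type.

Take a collider path from $a$ to $b$ inside $A_{x,y}\cup S$. It meets $C$. Cut it at its nodes in $C$. No piece meets both sides. The first piece is a collider path from $a$ into $C$, and the pieces between two nodes of $C$ are bidirected paths. Since the types agree, each piece meeting $Q_x$ can be replaced by one that uses $Q_y$ instead. The result is a collider walk from $a$ to $b$ inside $A_{y,y}\cup S$, a contradiction.

*Step 2: Any set of fewer than $2^k$ triples is matched by a DMG.*

Choose $h^1,\dots,h^k\in\mathbb F_2^\ell$ independently and uniformly. We define a DMG $H$ without selection nodes. Inside each cluster, join all pairs by directed edges in both directions. Label the nodes of each cluster of size $m$ by $\alpha$, $\beta$ and $(j,s)$, for $1\le j\le k$ and $s\in\mathbb F_2$. Give $a$ the label $\alpha$ and $b$ the label $\beta$. Add bidirected edges as follows.

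1. Join any two $\alpha$-nodes, and any two $\beta$-nodes, unless they are on opposite sides.
2. Join $a$ to all nodes $(j,0)$ of $Q_{1,0}$ and $Q_{1,1}$. Join $b$ to all nodes $(j,1)$ of $R_{1,0}$ and $R_{1,1}$.
3. Join $(j,s)\in Q_{i,\varepsilon}$ to the nodes $(j,s+\varepsilon h^j_i)$ of $Q_{i+1,0}$ and $Q_{i+1,1}$ if $i<\ell$, and to that node of $C$ if $i=\ell$. Do the same for the $R$-clusters.

The ancestral sets of $H$ are the unions of clusters. For such a set $A$, nodes in the same cluster are adjacent in $M_H(A)$. Nodes in different clusters are adjacent if and only if a bidirected path inside $A$ joins their clusters, because such a path can be extended by a directed edge at either end. By item 1, and since no edge joins the two sides, $M_H(A)$ and $\Gamma(A)$ agree on every pair except possibly $ab$.

A bidirected path from $a$ to $b$ uses only edges from items 2 and 3, for a single $j$. It must visit $C$ and every position $i$ on both sides. Inside $A_{x,y}$, the nodes with first label $j$ form two disjoint paths. The node $a$ is attached to the one through $(j,h^j\cdot x)\in C$, and $b$ to the one through $(j,1+h^j\cdot y)\in C$. So $a$ and $b$ are joined inside $A_{x,y}$ exactly when $h^j\cdot x\ne h^j\cdot y$ for some $j$.

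Suppose $a,b\in A$. If $A$ contains no $A_{x,y}$ with $x\ne y$, then it omits $C$, or omits a whole position on one side, or equals some $A_{x,x}$. In each case $ab$ is not an edge of $M_H(A)$. If $A\supseteq A_{x,y}$ with $x\ne y$, then $ab$ is an edge with probability at least $1-2^{-k}$.

By (F1), $H$ disagrees with $\mathcal J$ on any given triple with probability at most $2^{-k}$. A union bound completes the proof. ∎
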